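\documentclass[prl,10pt,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Noise Reduction and Exact Inference of Lorenz Dynamics\\ under Arbitrary Bounded Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a rejection scheme, which uses nothing about measurement noise except a bound on its size, identifies all three parameters of the Lorenz system exactly. The noise may be biased, correlated, or chosen by an adversary who knows the orbit. Below a fixed noise level, all parameters compatible with $N$ samples of almost any orbit lie within $N^{-\gamma}$ of the true ones, for some $\gamma>0$. Every compatible orbit approaches the true one up to a slowly varying shift of time, and some shift is unavoidable. For independent noise of zero mean the shift is removed as well, and the relative variance decays as a power of $N$. The proof shows that the noisy record fixes the periods of closed orbits, and that finitely many periods locally fix the equations.
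\end{abstract}
\maketitle

How far noise limits our knowledge of a chaotic system is a basic question in experiment and in communication. Unlike dynamical noise, {\em measurement noise} leaves the motion intact and corrupts only its record. A true orbit $Y(t)$ is sampled at $Y_k=Y(k\Delta)$, and the observer receives
\begin{equation}
X_k=Y_k+\eta_k,\qquad |\eta_k|\le\delta,\qquad 0\le k\le N .
\end{equation}
The classical remedies fit an orbit to the data \cite{KY,Hammel,FS}. Baek \cite{Baek}, extending the filter of Rosa et al.\ \cite{Rosa}, proposed instead to reject each candidate orbit once it strays more than $\delta$ from the data, which requires no statistical model of the noise. For the Lorenz system he found numerically that the relative variance of the output $\hat Y$,
\begin{equation}
e=\frac{\sum_k|\hat Y_k-Y_k|^2}{\sum_k|X_k-Y_k|^2},
\end{equation}
is about $0.05$ with known equations and below $0.7$ with unknown ones. He also observed that a wrong Rayleigh number shortens the time needed to reject candidates, the {\em abrasion time}. Shadowing times were later used in a similar way \cite{Smith}.

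The rigorous results known to us all assume more than a bound on the noise. Lalley and Nobel \cite{Lalley,LN} remove small independent noise of zero mean from orbits of expansive maps, a class that excludes sampled chaotic flows. Consistency of maximum likelihood rests on a model for the noise law \cite{MMNP}. Convergence rates for set-membership estimation require random disturbances that come arbitrarily near their bound \cite{Li,Musavi}. For the Lorenz parameters, exact recovery has been proved from noise-free observations \cite{Carlson}, and from records in which part of the samples are clean \cite{TW}. Here every sample may be corrupted in an arbitrary way, and we show that rejection still finds the parameters.

The map $q\mapsto 2q+\omega \bmod 1$ shows why this is unexpected. If $Y_k$ is an orbit for $\omega=0$, then $Y_k-\omega$ is an orbit for $\omega$. A constant bias thus hides the parameter forever, and structural stability does the same for any uniformly hyperbolic map. Now give the map a clock, so that a step with leading binary digit $j$ lasts a time $\tau_j$. A model that stays near the data must produce the same digits. If its durations are wrong by $\epsilon_0$ and $\epsilon_1$, its clock error is a random walk with these steps, and it leaves every bounded interval unless both vanish. Noise can conceal an error of position, but not an accumulating error of time.

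We apply this idea to the Lorenz system
\begin{equation}
\label{lorenz}
\dot x=\sigma(y-x),\quad \dot y=rx-y-xz,\quad \dot z=xy-bz .
\end{equation}
The true parameter $\theta=(\sigma,r,b)$ is any point of a small neighborhood $\mathcal N$ of $(10,28,8/3)$, and $Y_0$ lies in a trapping region $\mathcal U$ of the attractor $\Lambda$. Candidates range over an arbitrary compact set $\Theta\subset(0,\infty)^3$ containing $\theta$. A solution $\tilde Y$ with parameter $\tilde\theta\in\Theta$ {\em survives} if $|\tilde Y_k-X_k|\le\delta$ for $0\le k\le N$. The true orbit always survives, and every survivor obeys
\begin{equation}
\label{tube}
|\tilde Y_k-Y_k|\le2\delta,\qquad 0\le k\le N .
\end{equation}
We use only (\ref{tube}) for parts (a)--(c) below, so they hold for all noise sequences at once. Let $\varepsilon_N$ be the supremum of $|\tilde\theta-\theta|$ over all solutions satisfying (\ref{tube}).

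{\bf Theorem.} {\em There are $\delta_0,\gamma>0$, depending only on $\theta$, $\Theta$ and $\Delta$, such that the following hold for $\delta\le\delta_0$.

{\rm(a)} If the samples $Y_k$ accumulate at every point of $\Lambda$, then $\varepsilon_N\to0$.

{\rm(b)} For Lebesgue almost every $Y_0$, we have $\varepsilon_N\le N^{-\gamma}$ for all large $N$.

{\rm(c)} For almost every $Y_0$ and large $N$, the indices split into at most $N^{1-\gamma}$ consecutive blocks, depending only on $Y_0$ and $N$, such that every survivor satisfies
\begin{equation}
\label{shift}
\frac1N\sum_k|\tilde Y_k-Y(k\Delta+s_k)|^2\le N^{-\gamma}
\end{equation}
with shifts $s_k\in[-1,1]$ that are constant on each block.

{\rm(d)} Suppose also that the $\eta_k$ are independent with zero mean, and let $\hat Y$ be a survivor minimizing $\sum_k|\hat Y_k-X_k|^2$. For almost every $Y_0$, with probability one, $N^{-1}\sum_k|\hat Y_k-Y_k|^2\le N^{-\gamma}$ for all large $N$.}

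By (b), every orbit of a wrong model is rejected within $O(|\tilde\theta-\theta|^{-1/\gamma})$ samples, which is a rigorous form of inference by abrasion. By (d), $e=O(N^{-\gamma})$ with all three parameters unknown, whenever the noise variances are bounded below.

The proof uses the geometric description of the attractor, which rests on Tucker's computer-assisted theorem \cite{Tucker}. We take it from Sec.~2 of Ref.~\cite{AMV}, with uniformity in the parameters as in Ref.~\cite{BMR}. Below, $C$ and $c$ are positive constants that may change from line to line but do not depend on $N$ or on the survivor. A tilde marks objects belonging to $\tilde\theta$.

(F1) The attractor contains the origin, and accumulates there along the unstable direction and along the $z$ axis. All closed orbits in $\mathcal U$ are hyperbolic. The region $\mathcal U$ has an invariant $C^1$ foliation by curves, called leaves, that contract exponentially. The physical measure is mixing \cite{LMP} and has support $\Lambda$, so almost every $Y_0$ satisfies the hypothesis of (a).

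(F2) There is a cross-section $\Sigma$ made of leaves, depending continuously on $\theta$. Label its leaves by $q$. The next label $f(q)$ and the passage time $\tau(q)\ge c$ depend only on $q$, and after a few crossings $q\in[-1,1]$. Both functions are $C^1$ away from $0$, with $f(0^\pm)=\mp1$ and $-1<f(\pm1)<1$. Let $\lambda$ be the unstable eigenvalue of the origin and $\alpha=b/\lambda\in(0,1)$. For some $\rho<1$,
\begin{gather}
(f^n)'\ge c\rho^{-n},\qquad f'(q)\asymp|q|^{\alpha-1},\nonumber\\
\tau'(q)=-(\lambda q)^{-1}+O(|q|^{\alpha-1}),\label{asym}
\end{gather}
uniformly on $\mathcal N$. The last two formulas come from linearization at the origin: the flight past it takes the time $-\lambda^{-1}\log|q|$, the exit point moves at a rate of order $|q|^{\alpha-1}$, and the remaining time is a $C^1$ function of the entry and exit points. Finally, $f$ is {\em eventually onto}: the images of any open interval cover $(-1,1)$.

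(F3) There are an open interval $J$ and countably many inverse branches $\psi_a:J\to J$ of iterates $f^{n_a}$, whose images partition $J$ up to a null set and whose $\log\psi_a'$ are uniformly H\"older \cite{AV,AM}. Put $F=f^{n_a}$ on $\psi_aJ$. Let $R$ be the flow time of this excursion and $R_a$ its supremum on $\psi_aJ$. For some $\epsilon>0$,
\begin{equation}
\label{tail}
\sum_a e^{\epsilon R_a}\sup\psi_a'<\infty .
\end{equation}
The map $F$ has an ergodic invariant measure $\nu$ whose density is H\"older and bounded above and below. Give two points that share exactly $l$ initial symbols $a$ the distance $\kappa^l$, with $\kappa<1$ close to $1$. Then the normalized transfer operator $\mathcal L$ contracts Lipschitz functions of zero mean exponentially, and the symbols are exponentially $\psi$-mixing \cite{AD}.

We call the sign of $q$ the {\em sign} of the crossing, and note the following {\em tracking property}. Fix $t_*\le1$ so small that flowing $\Sigma$ for times in $[-t_*,t_*]$ gives a flow box. Suppose that $|\tilde\theta-\theta|$ and $|\tilde Y(t)-Y(t)|$ are small enough during a time interval. Then, apart from a few at the ends, the crossings of the two orbits correspond one to one, have the same signs, and occur within $t_*$ of each other. The correspondence follows from transversality. The signs agree because the return map carries the two halves of $\Sigma$ into disjoint compact sets, so each sign can be read stably from the position of the next crossing.

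We first confine the survivors to a neighborhood of the truth. If the time-$\Delta$ maps $\tilde\phi$ and $\phi$ agree on $\Lambda$, then $\tilde\theta=\theta$. Indeed, by (F1) their derivatives at the origin agree on the $z$ axis, so $\tilde b=b$. They also agree on the unstable eigenvector $v=(\sigma,\sigma+\lambda,0)$. The Jacobian of the model at the origin is diagonalizable with real eigenvalues, so it too maps $v$ to $\lambda v$. The first two components of this relation give $\tilde\sigma=\sigma$ and $\tilde r=r$.

Now (\ref{tube}) implies $|\tilde\phi(Y_k)-\phi(Y_k)|\le C\delta_0$ for $k<N$. Under the hypothesis of (a), it follows that $\max_\Lambda|\tilde\phi-\phi|\le C\delta_0$ for large $N$. Since $\Theta$ is compact, decreasing $\delta_0$ makes $|\tilde\theta-\theta|$ as small as we wish. Gronwall's inequality extends (\ref{tube}) to a small bound at all times. After a fixed transient, which we discard, every survivor therefore tracks the true orbit.

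The real task is to go below this fixed accuracy. Call a finite word $w$ of symbols a {\em cycle} if the corresponding composition $\psi_w$ has its fixed point $p_w$ inside $J$. Such points are dense in $J$. Each cycle gives a closed orbit, with a period $P_w$ and an unstable multiplier $\mu_w=(F^{|w|})'(p_w)$. By the implicit function theorem the orbit persists near $\theta$ with the same signs, and $P_w$ and $\mu_w$ are real analytic in the parameters.

{\bf Lemma 1.} {\em Fix a cycle $w$ and take $\delta_0$ small. Under the hypothesis of {\rm(a)}, $P_w(\tilde\theta)\to P_w(\theta)$ uniformly over survivors. There is $\gamma_w>0$ such that, for almost every $Y_0$ and large $N$, all survivors have $|P_w(\tilde\theta)-P_w(\theta)|\le N^{-\gamma_w}$.}

{\em Proof.} Two labels with the same first $l\ge1$ signs lie in an interval on which $f^l$ is smooth, so they differ by at most $C\rho^l$. If their passage times are at most $t$, both have modulus at least $ce^{-Ct}$. Hence (\ref{asym}) gives
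\begin{equation}
\label{holder}
|\tau(q)-\tau(q')|\le Ce^{Ct}\rho^l ,
\end{equation}
and the same holds for $\tilde\tau$.

Under the hypothesis of (a), the true orbit eventually follows the closed orbit of $w$ for any prescribed number $l$ of turns. During this stretch the survivor has the same signs and bounded passage times. Summing (\ref{holder}), the stretch lasts $lP_w(\theta)+O(1)$ for the true orbit and $lP_w(\tilde\theta)+O(1)$ for the survivor. These durations differ by at most $2$, which proves the first claim.

For the second claim we may take the first label $q_0\in J$ to have law $\nu$, since the foliation is $C^1$. Let $q_i=F^iq_0$, with symbols $a_i$ and crossing times $t_i$, and let $\tilde t_i$ be the corresponding times of a survivor. Let $n$ be the largest power of two such that $2n$ returns are tracked. By the ergodic theorem $n\asymp N$. The {\em clock slips}
\begin{equation}
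d_i=(\tilde t_{i+1}-\tilde t_i)-(t_{i+1}-t_i)
\end{equation}
have all their consecutive sums bounded by $2$.

Suppose that the symbols starting at $i$ and at $j$ agree for $l\ge1$ steps, the first being $a$. These excursions contain $n_a\le CR_a$ passages, each lasting at most $R_a+2$. So (\ref{holder}) gives $|d_i-d_j|\le Ce^{CR_a}\rho^l$. Interpolating with $|d_i-d_j|\le4$, and taking $\kappa$ close to $1$, we obtain
\begin{equation}
\label{lip}
|d_i-d_j|\le Ce^{\epsilon R_a/2}\kappa^l .
\end{equation}

Put $T=\lfloor n^\beta\rfloor$, with $\beta>0$ small, and let $m$ be the least integer with $\kappa^m\le1/T$. For each word of length $m$ that starts at some $i<n+T$, choose one such $i$ and give the word the value $d_i$. By Lipschitz extension on each $\psi_aJ$, we obtain a function $D$ of the first $m$ symbols that has $|D|\le2$ and satisfies the bound (\ref{lip}) everywhere. Then $|D(q_i)-d_i|\le Ce^{\epsilon R_{a_i}/2}/T$. Write $S_TD=\sum_{j<T}D\circ F^j$. The bound on sums of slips, the Cauchy--Schwarz inequality, and the ergodic theorem for $e^{\epsilon R_{a_i}}$ give, for large $n$,
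\begin{equation}
\label{emp}
\frac1n\sum_{i<n}\bigl(S_TD(q_i)\bigr)^2\le C .
\end{equation}

We wish to replace this average by an integral, although $D$ depends on the data. Call a word of length $m$ {\em short} if its $R_a$ sum to at most $Km$. By (\ref{tail}),
\begin{equation}
\label{chernoff}
\int\exp\Bigl(\epsilon\sum_{j<m}R_{a_j}\Bigr)d\nu\le C^m .
\end{equation}
For a large constant $K$, the words that are not short thus have measure at most $T^{-3}$. With probability at least $1-1/T$, their frequency among the indices $i<n+T$ is at most $T^{-2}$. Let $D^\circ$ equal $D$ on short words and $0$ elsewhere. Then $S_T(D-D^\circ)$ has bounded mean square, both along the orbit and under $\nu$.

A word is determined by its signs and by the places where its excursions end. Hence there are at most $4^{CKm}\le T^C$ short words. It follows that $(S_TD^\circ)^2$ is a linear combination, with coefficients of modulus at most $4$, of $T^C$ indicator functions that do not depend on the survivor. Each involves at most $T+m$ consecutive symbols. By mixing, its frequency along the orbit has variance at most $CT/n$. The sum of all the absolute deviations therefore has expectation at most $T^Cn^{-1/2}$. If $\beta$ is small, this sum is below $1$ with probability at least $1-n^{-1/4}$.

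The words of length $m$ that begin at the points $F^jp_w$ have measure at least $T^{-C}$. By the same variance bound, they all occur with probability at least $1-n^{-1/4}$. The failure probabilities are summable over powers of two. So, almost surely for large $n$, these words occur and (\ref{emp}) yields
\begin{equation}
\label{variance}
\int(S_TD)^2\,d\nu\le C
\end{equation}
for all survivors simultaneously.

We now use Gordin's decomposition \cite{Gordin}. The mean $\bar D=\int D\,d\nu$ is $O(1/T)$ by (\ref{variance}). The weight of the branch $a$ in $\mathcal L$ is at most $C\sup\psi_a'$, and its logarithm is uniformly Lipschitz. So (\ref{tail}) and (\ref{lip}) bound the Lipschitz norm of $\mathcal LD$ by a constant. The same is then true of $g=\sum_{j\ge1}\mathcal L^j(D-\bar D)$. The function
\begin{equation}
G=D-\bar D+g-g\circ F
\end{equation}
satisfies $\mathcal LG=0$, so its iterates $G\circ F^j$ are orthogonal. Therefore $T\int G^2d\nu=\int(S_TG)^2d\nu\le C$.

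The points sharing $l$ symbols with $F^jp_w$ form a set of measure at least $e^{-Cl}$, on which $G$ varies by at most $C\kappa^l$. Hence
\begin{equation}
|G(F^jp_w)|\le C\kappa^l+Ce^{Cl}T^{-1/2}\le CT^{-c},
\end{equation}
on taking $l$ to be a small multiple of $\log T$. Summing around the cycle cancels $g$ and leaves $|S_{|w|}D(p_w)|\le CT^{-c}$. Each value $D(F^jp_w)$ is an observed slip whose next $m$ symbols follow the cycle. Comparing it, by (\ref{holder}), with the two closed orbits themselves gives
\begin{equation}
S_{|w|}D(p_w)=P_w(\tilde\theta)-P_w(\theta)+O(1/T).
\end{equation}
This proves the lemma. $\square$

We next ask what the periods say about the equations. For uniformly hyperbolic flows, equal periods often force a smooth conjugacy \cite{FO,GRH,GLRH}. We adapt the matching functions of Ref.~\cite{GRH} and the closing argument of Liv\v{s}ic \cite{Livsic}. As in the study of mixing \cite{LMP,AMV}, the singularity supplies the nondegeneracy that is needed.

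{\bf Lemma 2.} {\em Let $\tilde\theta\in\mathcal N$. Suppose that, for every cycle $w$ of $\theta$, the map $\tilde f$ has a periodic point with the same signs and with period $P_w(\theta)$. Then $\tilde\lambda=\lambda$, $\tilde b=b$, and corresponding multipliers are equal.}

{\em Proof.} Let $I$ be the set of labels in $(-1,1)$ that never reach $0$. Its complement is countable. Since both branches increase, labels are ordered as their sign sequences are, for $f$ and $\tilde f$ alike. A point $q\in I\cap J$ lies between points of cycles that share arbitrarily many signs with it. Their counterparts for $\tilde f$ bound nested closed intervals, which shrink to a label $h(q)$ with the same signs as $q$. As $f$ is eventually onto, $h$ extends to all of $I$. It is strictly increasing and continuous on $I$, and $h\circ f=\tilde f\circ h$. Put $\xi=\tau-\tilde\tau\circ h$.

For a compact interval $E$, let $\tilde E$ be the smallest closed interval containing $h(E\cap I)$. Say that a function {\em splits} on $E$ if it equals $B-\tilde B\circ h$ almost everywhere, with $B\in C^1(E)$ and $\tilde B\in C^1(\tilde E)$. If $f^n$ is smooth near $E$, then $\tilde f^n$ is smooth near $\tilde E$, because $h$ is strictly increasing. In that case $\sum_{j<n}\xi\circ f^j$ splits on $E$, and a function $V$ splits on $f^nE$ exactly when $V\circ f^n$ splits on $E$.

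Let $\Xi$ be the sum of $\xi$ over one excursion of $F$. By hypothesis it sums to zero on every cycle. Fix a cycle of one symbol $a$, write $\psi=\psi_a$ and $p=p_a$, and set
\begin{equation}
u(q)=-\sum_{j\ge1}\Xi(\psi^jq).
\end{equation}
Since $\Xi(p)=0$, this is the difference of two series, one for each flow, whose terms vanish at $p$ and at $h(p)$ respectively. Both converge in $C^1$, because inverse branches contract exponentially. Thus $u$ splits on compact subintervals of $J$.

For any word $v$, apply the hypothesis to the cycle $va^l$ and let $l\to\infty$. Its point tends to $\psi_vp$, and the terms along $a^l$ decay geometrically. We obtain $u(\psi_vp)=S_{|v|}\Xi(\psi_vp)$. So $\Xi=u-u\circ F$ on the dense set of points $\psi_vp$, and by continuity almost everywhere on $J$.

To pass from $F$ to $f$, consider
\begin{equation}
u_n(q)=u(q)-\sum_{j<n}\xi(f^jq).
\end{equation}
By the identity just proved, $u_n(q)$ is a function of the last return of $q$ under $F$ and of the number of steps taken since then. These pairs form the ergodic tower over $F$, which has finite measure. Hence the sequence $u_n(q)$ has the same limiting distribution for almost every $q$. If $f^nq=f^{n'}q'$ for two such points, then $u_{n+j}(q)-u_{n'+j}(q')$ is independent of $j$. It must vanish, since no probability distribution is invariant under a nonzero translation. Thus $V(f^nq)=u_n(q)$ defines $V$ almost everywhere on $(-1,1)$, with $V=u$ on $J$ and
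\begin{equation}
\label{cobound}
\xi=V-V\circ f .
\end{equation}

Since $f$ is eventually onto, (\ref{cobound}) shows that $V$ splits near every point of $(-1,1)$. It also splits up to the endpoint $-1$, because $f(-1)$ is an interior point. Write $V=B_0-\tilde B_0\circ h$ near $0$ and $V=B_1-\tilde B_1\circ h$ near $-1$. For small $q>0$, (\ref{cobound}) becomes $H=\tilde H\circ h$, where
\begin{equation}
H=\tau-B_0+B_1\circ f,\qquad
\tilde H=\tilde\tau-\tilde B_0+\tilde B_1\circ\tilde f .
\end{equation}
Since $H(0^+)=\infty$, we must have $h(0^+)=0$. By (\ref{asym}),
\begin{equation}
H'(q)=-(\lambda q)^{-1}+O(q^{\alpha-1}),
\end{equation}
and likewise for $\tilde H$. Both derivatives are nonzero for small $q>0$. So $h=\tilde H^{-1}\circ H$ agrees there with a $C^1$ diffeomorphism, and $h(q)\asymp q^{\tilde\lambda/\lambda}$.

The relation $h\circ f^n=\tilde f^n\circ h$ now spreads this smoothness, with nonzero derivative, to a neighborhood of every point of $(-1,1)$, and as before up to $-1$. At $0$ it gives $h(q)\asymp q$, so $\tilde\lambda=\lambda$. At $-1$ it gives
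\begin{equation}
q^{\alpha}\asymp f(q)+1\asymp\tilde f(h(q))+1\asymp q^{\tilde\alpha},
\end{equation}
so $\tilde\alpha=\alpha$ and $\tilde b=b$. At periodic points it gives equal multipliers. $\square$

Lemma 2 fixes two combinations of the three parameters. It does not see the strong contraction, which is lost on passing to the labels. We recover the third parameter by following a closed orbit out of the chaotic regime.

{\bf Lemma 3.} {\em There are finitely many cycles $w_j$ and $L>0$ such that, for $\tilde\theta$ near $\theta$,}
\begin{equation}
\label{loj}
\max_j|P_{w_j}(\tilde\theta)-P_{w_j}(\theta)|\ge c\,|\tilde\theta-\theta|^L .
\end{equation}

{\em Proof.} We use the following continuation principle twice. Let the parameters depend analytically on $\omega$ in an open interval. Let $\Omega$ be the set of $\omega$ admitting a closed orbit with a prescribed period, and with prescribed signs or a prescribed multiplier. Suppose that, along any convergent sequence in $\Omega$, a subsequence of these orbits converges to a hyperbolic closed orbit. If $\Omega$ has an accumulation point, it is then the whole interval. Indeed, at an accumulation point the orbits eventually lie on the unique analytic continuation of their limit. By the identity theorem the period, and the multiplier if prescribed, are constant along this continuation. The signs are locally constant by tracking. So the set of accumulation points of $\Omega$ is open as well as closed, and it is contained in $\Omega$.

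The ring of analytic germs at $\theta$ is Noetherian. Hence finitely many of the germs $P_w(\cdot)-P_w(\theta)$ generate the ideal of all of them. If $\theta$ is an isolated common zero of these generators, (\ref{loj}) is the \L{}ojasiewicz inequality \cite{Loj}. Otherwise the curve selection lemma \cite{Loj} gives a nonconstant analytic curve in $\mathcal N$, passing through $\theta$, on which they vanish.

Every $P_w$ is then constant on this curve in some neighborhood of $\theta$, which may depend on $w$. A limit of closed orbits in $\mathcal U$ with a fixed period crosses $\Sigma$, so it is a closed orbit, and it is hyperbolic by (F1). By the continuation principle, every cycle persists with its signs and period along the whole curve. Lemma 2 shows that $b$, $\lambda$ and the multipliers are constant on it. Since $\lambda^2+(\sigma+1)\lambda=\sigma(r-1)$, the curve lies in the explicit family
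\begin{equation}
\label{curve}
r=(\lambda+1)(1+\lambda/\sigma),\qquad 0<\sigma<\infty,
\end{equation}
with $\lambda$ and $b$ fixed.

Take one cycle, with period $P$ and multiplier $\mu>1$. Let $\Omega$ be the set of $\sigma$ in (\ref{curve}) admitting a closed orbit with these data. It contains an interval. Closed orbits are bounded uniformly on compact sets of parameters, because $x^2+y^2+(z-\sigma-r)^2$ decreases outside an ellipsoid. Along a convergent sequence in $\Omega$, a subsequence of the orbits therefore tends to a solution of period $P$. By Liouville's formula its multipliers are
\begin{equation}
1,\qquad\mu>1,\qquad\mu^{-1}e^{-(\sigma+1+b)P}<1 .
\end{equation}
If this solution were an equilibrium, its Jacobian would have exactly one eigenvalue on the imaginary axis, necessarily zero. But the determinant is $\sigma b(r-1)$ at the origin and $-2\sigma b(r-1)$ at the other equilibria, and $r>1$ on (\ref{curve}). The limit is thus a hyperbolic closed orbit, and $\Omega=(0,\infty)$.

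In particular, there is a closed orbit at $\sigma=b/2$. There the quantity $x^2-2\sigma z$ decays as $e^{-2\sigma t}$, a classical fact \cite{Tabor}, so it vanishes on the orbit. Equations (\ref{lorenz}) reduce to
\begin{equation}
\ddot x+(\sigma+1)\dot x-\sigma(r-1)x+\tfrac12x^3=0 .
\end{equation}
The energy of this damped oscillator decreases unless $\dot x\equiv0$. A periodic solution therefore has $x$ constant, and with it $y$ and $z$. This contradiction proves the lemma. $\square$

Choose $\delta_0$ so that (\ref{loj}) applies to all survivors for large $N$, and so that Lemma 1 applies to each $w_j$. Parts (a) and (b) follow, with any exponent $\gamma_1<\min_j\gamma_{w_j}/L$.

We turn to noise reduction. Let $m$ now be a small multiple of $\log N$, changed only when $N$ doubles, and fix a small $\zeta>0$. Call the return $i$ {\em good} if $t_{i+m}-t_{i-m}\le Km$ and $t_{j+1}-t_j\le\zeta m$ for $|j-i|\le m$. For large $K$, (\ref{tail}) and (\ref{chernoff}) show that a return fails to be good with probability at most $N^{-c}$.

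For a good $i$, let $Z$ solve the {\em true} equations with $Z(t_{i-m})=\tilde Y(t_{i-m})$. By (b) and Gronwall's inequality,
\begin{equation}
|Z(t)-\tilde Y(t)|\le N^{-\gamma_1}e^{CKm}\le N^{-\gamma_1/2}
\end{equation}
up to the time $t_{i+m}$. So $Z$ tracks $Y$. It crosses $\Sigma$ at a time $t_i-s^{(i)}$, with $|s^{(i)}|\le t_*$, and then shares at least $m-C$ signs with $Y$. This crossing is therefore within $C\rho^m$ of the leaf of $Y(t_i)$. Since leaves contract, for $t\ge0$
\begin{equation}
|Z(t_i-s^{(i)}+t)-Y(t_i+t)|\le Ce^{Ct}\rho^m+Ce^{-ct}.
\end{equation}
For small $\zeta$, the right side is at most $N^{-c}$ when $\zeta m\le t\le5\zeta m$, and these times precede $t_{i+m}$. Hence
\begin{equation}
\label{window}
|\tilde Y(t)-Y(t+s^{(i)})|\le N^{-c}
\end{equation}
on the window $2\zeta m\le t-t_i\le4\zeta m$. If $i$ and $i+1$ are both good, their windows overlap for a time $\zeta m$, so the overlap contains a return $t_j$. Applying (\ref{window}) twice in the flow box at $Y(t_j)$ gives $|s^{(i+1)}-s^{(i)}|\le CN^{-c}$.

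Group the returns into runs of $M\asymp N^{c'}$, with $c'$ small compared with the exponents above and $M$ changed only when $N$ doubles. To the run starting at $i$ assign the block of times $[t_i+2\zeta m,\,t_{i+M}+2\zeta m)$. If all its returns are good, their windows cover the block, and the single shift $s^{(i)}$ leaves an error of at most $CMN^{-c}$. By Markov's inequality and the Borel--Cantelli lemma, the other runs and the two ends of the record contain $O(N^{1-c''})$ returns, for some $c''>0$. Since $R$ is square integrable, the Cauchy--Schwarz inequality bounds their total duration by $O(N^{1-c''/2})$. There we take $s_k=0$ and use (\ref{tube}). This proves (c).

For (d), comparison of $\hat Y$ with the true orbit gives
\begin{equation}
\label{basic}
\sum_k|\hat Y_k-Y_k|^2\le2\sum_k\eta_k\cdot(\hat Y_k-Y_k).
\end{equation}
Round the shifts in (\ref{shift}) to multiples of $1/N$. Replacing $\hat Y_k$ by $Y(k\Delta+s_k)$ then changes the right side of (\ref{basic}) by $O(N^{1-\gamma/2})$. There are at most $(2N+1)^{N^{1-\gamma}}$ rounded shift sequences, and this collection does not depend on the noise. By Hoeffding's inequality and a union bound, all the resulting sums are $O(N^{1-\gamma/2}\sqrt{\log N})$ with probability at least $1-N^{-2}$. The Borel--Cantelli lemma gives (d), after decreasing $\gamma$. The theorem is proved.

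Two of its restrictions are necessary. For $|s|\le c\delta$, the shifted orbit $Y(t+s)$ is itself an admissible noisy record of $Y(t)$, so no method can remove the shift under arbitrary noise. Also, a small translation of the coordinates turns (\ref{lorenz}) into another quadratic system with an orbit that survives forever. The coefficients of a general quadratic model, as sought in Ref.~\cite{Baek}, therefore cannot all be identified under such noise. Other limitations belong to our proof. It gives no numerical values for $\delta_0$ and $\gamma$, so we claim neither that $\delta_0$ reaches the 5\% used in Ref.~\cite{Baek} nor that $\gamma$ is optimal. It concerns the exact set of survivors, and does not address the cost of approximating that set on a grid.

In summary, rejection of orbits recovers the Lorenz equations from measurements about which only a small error bound is known. A surviving model must keep time with the data, and this determines the periods of closed orbits at a power-law rate. The periods determine two eigenvalues of the origin, and continuation to $b=2\sigma$ determines the remaining parameter. What is left of the noise is a slowly varying offset of the clock, and this too disappears when the noise is independent with zero mean.

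\end{document}
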